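\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of blowup in indirect chemotaxis]
{A short proof of finite-time blowup in a chemotaxis model
with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for $u_t=\nabla\cdot(\nabla u-u\nabla v)$,
$v_t=\Delta v-v+w$, $0=\Delta w-w+u$ in a ball of $\mathbb R^n$, $n\ge5$.
Mao and Li proved that radial solutions with sufficiently negative initial
energy blow up in finite time. We give a short proof of their theorem, based on
testing the second equation with $\int_{|x|}^R su(s)\dd s$. It needs neither
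localization nor uniform-in-time estimates for $v$. As a result, the energy
threshold and the bound for the blowup time depend on the initial data only
through the mass of $u_0$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is blowup in the parabolic-parabolic-elliptic system
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
v_t=\Delta v-v+w, & x\in\Omega,\ t>0,\\
0=\Delta w-w+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0, & x\in\Omega,
\end{cases}
\end{equation}
where $\Omega=B_R\subset\mathbb R^n$ is the ball of radius $R$ about the origin
and $\nu$ is its outer normal. Cells of density $u$ move up the gradient of a
signal $v$, which they produce through an intermediate $w$.

If the signal is produced directly, that is, if $v_t=\Delta v-v+u$, one has the
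model of Keller and Segel \cite{KS}. Its radial solutions behave as follows.
\begin{itemize}
\item For $n=2$ they are bounded when the mass is below $8\pi$ \cite{NSY}, and
they can blow up in finite time at any larger mass \cite{MW}.
\item For $n\ge3$ they can blow up in finite time at any positive mass
\cite{W13}.
\end{itemize}

Indirect production moves the critical dimension from two to four. For the fully
parabolic version of \eqref{sys}, this was discovered by Fujie and Senba
\cite{FS17,FS19}, together with the critical mass $64\pi^2$. For $n\ge5$, Tao
and Winkler \cite{TW} obtained finite-time blowup by comparison in a variant
whose second equation is elliptic. Mao and Li \cite{ML} treated \eqref{sys}
itself by an energy method. Mao, Liu and Li then extended that method to the
fully parabolic system, for $n\ge5$ in \cite{MLL25} and for $n=4$ in
\cite{MLL26}. Our purpose is to give a simpler proof of the main theorem of
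\cite{ML}.

\subsection*{Main ideas and results}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
$\|\varphi\|_{H^1}^2=\|\nabla\varphi\|_2^2+\|\varphi\|_2^2$. Let $L=1-\Delta$ be
the self-adjoint operator in $L^2(\Omega)$ with domain
$D(L)=\{\varphi\in W^{2,2}(\Omega):\partial_\nu\varphi=0\}$. To a pair $(u,v)$
we attach
\begin{equation}\label{wf}
w:=L^{-1}u\qquad\text{and}\qquad f:=w-Lv,
\end{equation}
so that $f=v_t$ for solutions. The energy of Fujie and Senba \cite{FS17} and its
dissipation rate are
\begin{align*}
\F(u,v)&:=\int_\Omega u\ln u-\int_\Omega uv+\frac12\|Lv\|_2^2,\\
\D(u,v)&:=\|f\|_{H^1}^2+\int_\Omega u|\nabla(\ln u-v)|^2 .
\end{align*}
As in \cite{W13,ML}, blowup follows once $-\F$ is bounded by a sublinear power
of $\D$. Completing a square gives $-\F\le\frac12\|w\|_2^2+|\Omega|/e$, so only
$\|w\|_2$ has to be estimated. To do so we test $w=-\Delta v+v+f$ with
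\begin{equation}\label{Psi}
\Psi(x):=\int_{|x|}^R s\,u(s)\dd s .
\end{equation}
Since $\nabla\Psi=-ux$, the Laplacian yields the virial term
$-\int_\Omega u\,x\cdot\nabla v$, which is bounded above in terms of the mass
and $\sqrt\D$. The equation for $w$ shows that $\Psi\le Cw$, and that
$\int_\Omega\Psi w$ controls $\|w\|_2^2$ when $n\ge5$. The Sobolev inequality
then gives
\[
-\F\le C\big(1+\D^{\frac n{n+2}}\big),
\]
where $C$ depends only on $n$, $R$ and $\int_\Omega u$.

We take the same initial data as \cite{ML}:
\begin{equation}\label{data}
\begin{gathered}
u_0\in C^0(\overline\Omega)\text{ and }v_0\in C^2(\overline\Omega)
\text{ are radial and positive on }\overline\Omega,\\
\text{and }\partial_\nu v_0=0\text{ on }\partial\Omega .
\end{gathered}
\end{equation}
The maximal existence time of the classical solution is denoted by $T_{\max}$;
see Proposition~\ref{prop:local}.

\begin{theorem}\label{thm:main}
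Let $n\ge5$, $R>0$ and $m>0$. There is $K=K(n,R,m)>0$ such that, if $(u_0,v_0)$
satisfies \eqref{data}, $\int_\Omega u_0=m$ and $\F(u_0,v_0)<-K$, then
\[
T_{\max}\le\frac{nK}2\left(\frac K{-\F(u_0,v_0)}\right)^{2/n}<\frac{nK}2 .
\]
\end{theorem}

This contains \cite[Theorem~1.1]{ML}, which assumes in addition that
$\|v_0\|_{W^{2,2}(\Omega)}<A$ and provides a threshold $K(m,A)$ and a time bound
$T(m,A)$. Indeed, one may take $K(m,A)=K$ and $T(m,A)=nK/2$ for every $A$.

Data of low energy exist at every mass. This is \cite[Theorem~1.2]{ML}, which we
include for completeness.

\begin{theorem}\label{thm:data}
Let $n\ge5$, and let $(u_0,v_0)$ satisfy \eqref{data}. There are pairs
$(u_k,v_k)$ satisfying \eqref{data} and $\int_\Omega u_k=\int_\Omega u_0$ such
that $\F(u_k,v_k)\to-\infty$, while $v_k\to v_0$ in $W^{2,2}(\Omega)$ and
$u_k\to u_0$ in $L^p(\Omega)$ for $1\le p<\frac{2n}{n+4}$.
\end{theorem}

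\begin{remark}
The only earlier proof of the blowup criterion for \eqref{sys} that we know is
the one in \cite{ML}. It derives uniform $W^{2,p}$ bounds for $v$ and an $L^1$
bound for $v_t$ from semigroup estimates, and then weighted pointwise bounds for
$v$, $w$ and their gradients. It next splits $\Omega$ into a ball $B_\rho$ and
an annulus, estimates $\|\Delta v\|_{L^2(B_\rho)}$ by a weighted Poho\v zaev
argument, and chooses $\rho$ in terms of the dissipation. Here
Lemmas~\ref{le:Psi} and \ref{le:w} replace all of these steps.

Several ideas are taken from earlier work. Deducing blowup from a sublinear
energy--dissipation inequality is due to Winkler \cite{W13}. The identity
$\int_\Omega uv=\int_\Omega wLv$ is used in localized form in
\cite[Lemma~4.2]{ML}, following Cao and Fuest \cite{CF}. For the planar
Keller--Segel system, a cancellation of mixed terms in the energy and an
inequality whose constant depends only on the mass and the radius appear in
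\cite{MLL26}. The quantity $\int u\,x\cdot\nabla v$ is classical in virial and
Poho\v zaev arguments. For direct production see \cite{W10} and
\cite[Lemmas~2.2 and~2.3]{LZ}; the latter work on the whole ball and obtain a
bound that is linear in the dissipation. What we add is the reduction to
$\|w\|_2$, together with the comparison of $\Psi$ and $w$, which gives a
sublinear bound directly on the whole ball.
\end{remark}

Section~\ref{sec:pre} recalls local existence and verifies the energy identity.
Section~\ref{sec:Psi} compares $\Psi$ with $w$, and Section~\ref{sec:FD} derives
the energy--dissipation inequality. Theorems~\ref{thm:main} and \ref{thm:data}
are proved in Sections~\ref{sec:blowup} and \ref{sec:data}.

\section{Preliminaries}\label{sec:pre}

From now on $n\ge5$ and $R>0$ are fixed, and radial functions are also written
as functions of $r=|x|$. The only fact about \eqref{sys} that we quote is the
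local theory which defines $T_{\max}$. It comes from the usual fixed-point
argument and the maximum principle; see \cite[Section~4]{FS17} and
\cite[Proposition~2.1]{ML}.

\begin{proposition}\label{prop:local}
For data as in \eqref{data}, problem \eqref{sys} has a unique classical solution
on a maximal interval $[0,T_{\max})$, with components in
$C^0(\overline\Omega\times[0,T_{\max}))\cap
C^{2,1}(\overline\Omega\times(0,T_{\max}))$. They are radial and positive on
$\overline\Omega$. If $T_{\max}<\infty$, then $\|u(t)\|_\infty\to\infty$ as
$t\nearrow T_{\max}$.
\end{proposition}

For $m>0$, let $\mathcal S(m)$ be the set of radial pairs
$(u,v)\in C^1(\overline\Omega)\times D(L)$ such that $u>0$ on $\overline\Omega$,
$\int_\Omega u=m$ and $f\in H^1(\Omega)$. For such a pair, Schauder theory, the
maximum principle and integration of $Lw=u$ show that
\begin{equation}\label{wmass}
w\in C^2(\overline\Omega)\text{ is radial and positive, and }\int_\Omega w=m .
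\end{equation}

The next identity goes back to \cite[Proposition~6.1]{FS17}. We give the proof,
including the continuity at $t=0$.

\begin{proposition}\label{prop:energy}
Let $(u,v,w)$ be the solution from Proposition~\ref{prop:local}, and let
$m=\int_\Omega u_0$. Then $t\mapsto\F(u(t),v(t))$ is continuous on
$[0,T_{\max})$, and for $0<t<T_{\max}$,
\[
(u(t),v(t))\in\mathcal S(m)\qquad\text{and}\qquad
\frac{\mathrm d}{\mathrm dt}\F(u,v)=-\D(u,v).
\]
\end{proposition}

\begin{proof}
The first equation conserves $\int_\Omega u$. Since $v_0\in D(L)$, we may apply
$L$ to Duhamel's formula for $v$ and get
\[
Lv(t)=e^{-tL}Lv_0+\int_0^te^{-(t-s)L}u(s)\dd s .
\]
As a map into $L^2(\Omega)$, $u$ is continuous for $t\ge0$ and $C^1$ for $t>0$.
The semigroup is analytic, so $Lv$ has the same two properties. Hence $\F$ is
continuous up to $t=0$, and $f=v_t\in D(L)$ for $t>0$. Finally,
$u_t=\nabla\cdot(u\nabla(\ln u-v))$ and $\int_\Omega uv_t=\int_\Omega wLv_t$
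give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\F
&=\int_\Omega u_t(\ln u-v)-\int_\Omega(w-Lv)Lv_t\\
&=-\int_\Omega u|\nabla(\ln u-v)|^2-\int_\Omega fLf=-\D.\qedhere
\end{align*}
\end{proof}

\section{Estimates for the test function}\label{sec:Psi}

This section uses only the elliptic equation $Lw=u$. The factor $n-4$ below is
the reason for the assumption $n\ge5$.

\begin{lemma}\label{le:Psi}
If $(u,v)\in\mathcal S(m)$, then the function $\Psi$ in \eqref{Psi} satisfies
\begin{equation}\label{upper}
0\le\Psi\le(n-2+Re^R)\,w\quad\text{in }\Omega
\end{equation}
and
\begin{equation}\label{lower}
\int_\Omega\Psi w\ge\frac{n-4}2\|w\|_2^2-\frac{nm^2}{2|\Omega|}.
\end{equation}
\end{lemma}

\begin{proof}
In the radial variable, $Lw=u$ reads $(rw_r+(n-2)w)_r=r(w-u)$. We integrate over
$(r,R)$ and use $w_r(R)=0$. With $b:=w(R)>0$, this gives
\begin{equation}\label{formula}
\Psi=rw_r+(n-2)(w-b)+\int_r^Rs\,w(s)\dd s .
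\end{equation}
The same equation shows that
\[
\big(r^{n-1}e^r(w_r-w)\big)_r=-r^{n-2}e^r\big(ru+(n-1)w\big)\le0 .
\]
Integrating from $r=0$, we find $w_r\le w$. Thus $w(s)\le e^{s-r}w(r)$ for
$s\ge r$. The three terms on the right of \eqref{formula} are therefore at most
$Rw$, $(n-2)w$ and $R(e^R-1)w$, which proves \eqref{upper}.

Next, the divergence theorem and $R|\partial\Omega|=n|\Omega|$ yield
\[
\int_\Omega w\,x\cdot\nabla w=\frac n2|\Omega|b^2-\frac n2\|w\|_2^2 .
\]
We drop the nonnegative last term of \eqref{formula}, multiply by $w$ and
integrate. By \eqref{wmass},
\[
\int_\Omega\Psi w\ge\frac{n-4}2\|w\|_2^2+\frac n2|\Omega|b^2-(n-2)mb .
\]
Since $(n-2)mb\le nmb\le\frac n2|\Omega|b^2+\frac{nm^2}{2|\Omega|}$, we obtain
\eqref{lower}.
\end{proof}

\section{Energy controlled by a sublinear power of the dissipation}
\label{sec:FD}

In this section $C$ denotes positive constants that depend only on $n$, $R$ and
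$m$. We first reduce the energy to the $L^2$ norm of $w$.

\begin{lemma}\label{le:square}
Every $(u,v)\in\mathcal S(m)$ satisfies
$-\F(u,v)\le\frac12\|w\|_2^2+|\Omega|/e$.
\end{lemma}

\begin{proof}
Since $L$ is self-adjoint, $\int_\Omega uv=\int_\Omega wLv$. Hence
\[
\F(u,v)=\int_\Omega u\ln u+\frac12\|Lv-w\|_2^2-\frac12\|w\|_2^2,
\]
and it remains to use $u\ln u\ge-1/e$.
\end{proof}

We now estimate that norm by testing with $\Psi$.

\begin{lemma}\label{le:w}
Every $(u,v)\in\mathcal S(m)$ satisfies
$\|w\|_2^2\le C\big(1+\D(u,v)^{\frac n{n+2}}\big)$.
\end{lemma}

\begin{proof}
Put $X:=\|w\|_2$. By \eqref{wf} we have $w=-\Delta v+(v+f)$, so
\begin{equation}\label{test}
\int_\Omega\Psi w=-\int_\Omega\Psi\Delta v+\int_\Omega\Psi(v+f).
\end{equation}
For the first term on the right we use $\nabla\Psi=-ux$, integration by parts
and the Cauchy--Schwarz inequality:
\begin{equation}\label{virial}
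\begin{split}
-\int_\Omega\Psi\Delta v=-\int_\Omega u\,x\cdot\nabla v
&=\int_\Omega u\,x\cdot\nabla(\ln u-v)+nm-R\int_{\partial\Omega}u\\
&\le R\sqrt{m\D}+nm .
\end{split}
\end{equation}
For the second term, note that
$\|v\|_{H^1}^2=\int_\Omega v(w-f)\le\|v\|_{H^1}(X+\sqrt\D)$, and therefore
$\|v+f\|_{H^1}\le X+2\sqrt\D$. Interpolation between $\|w\|_1=m$ and $\|w\|_2=X$
gives $\|w\|_{\frac{2n}{n+2}}\le m^{\frac2n}X^{1-\frac2n}$. By \eqref{upper} and
the H\"older and Sobolev inequalities,
\begin{equation}\label{sobolev}
\int_\Omega\Psi(v+f)\le C\|w\|_{\frac{2n}{n+2}}\|v+f\|_{\frac{2n}{n-2}}
\le CX^{1-\frac2n}\big(X+\sqrt\D\big).
\end{equation}
We insert \eqref{lower}, \eqref{virial} and \eqref{sobolev} into \eqref{test}.
As $n\ge5$, the result is
\[
X^2\le C\Big(1+\sqrt\D+X^{2-\frac2n}+X^{1-\frac2n}\sqrt\D\Big).
\]
Apply Young's inequality to the last two terms, with the pairs of exponents
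$(\frac n{n-1},n)$ and $(\frac{2n}{n-2},\frac{2n}{n+2})$. Since also
$\sqrt\D\le1+\D^{\frac n{n+2}}$, the right-hand side is at most
$\frac12X^2+C(1+\D^{\frac n{n+2}})$, and the lemma follows.
\end{proof}

Together, the two lemmas give a constant $K=K(n,R,m)>0$ such that
\begin{equation}\label{FD}
-\F(u,v)\le\frac K2\Big(1+\D(u,v)^{\frac n{n+2}}\Big)
\qquad\text{for all }(u,v)\in\mathcal S(m).
\end{equation}

\section{Finite-time blowup from low initial energy}\label{sec:blowup}

It remains to integrate a differential inequality, as in \cite{W13}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ from \eqref{FD} and set $y(t):=-\F(u(t),v(t))/K$. By
Proposition~\ref{prop:energy}, $y$ is continuous on $[0,T_{\max})$ and
$Ky'=\D\ge0$ on $(0,T_{\max})$. Thus $y\ge y(0)>1$, and \eqref{FD} gives
\[
(Ky')^{\frac n{n+2}}\ge2y-1\ge y\qquad\text{on }(0,T_{\max}).
\]
This means that $(y^{-2/n})'\le-\frac2{nK}$. Hence
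\[
0<y(t)^{-2/n}\le y(0)^{-2/n}-\frac{2t}{nK}\qquad\text{for }0<t<T_{\max},
\]
and so $T_{\max}\le\frac{nK}2\,y(0)^{-2/n}$.
\end{proof}

\section{Initial data of arbitrarily low energy}\label{sec:data}

We use the construction of \cite[Lemma~6.1]{ML} with a fixed choice of its
parameter.

\begin{proof}[Proof of Theorem~\ref{thm:data}]
Let $m=\int_\Omega u_0$, and fix a radial function
$0\le\phi\in C_0^\infty(B_1)$ with $\int\phi=1$. For $0<\eta<\min\{1,R\}$ put
$\lambda:=\ln(1/\eta)$, $\delta:=\lambda^2\eta^{\frac n2-2}$ and
\[
u^\eta:=(1-\delta)u_0+\delta m\,\eta^{-n}\phi(\cdot/\eta),\qquad
v^\eta:=v_0+\lambda^{-1}\eta^{2-\frac n2}\phi(\cdot/\eta).
\]
Since $n\ge5$, we have $\delta\to0$ as $\eta\to0$. For small $\eta$ the pair
$(u^\eta,v^\eta)$ thus satisfies \eqref{data}, and $\int_\Omega u^\eta=m$. For
$1\le p<\frac{2n}{n+4}$, scaling shows that, as $\eta\to0$,
\begin{align*}
\|u^\eta-u_0\|_p&\le\delta\|u_0\|_p
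 +m\lambda^2\eta^{\frac np-\frac{n+4}2}\|\phi\|_{L^p(B_1)}\to0,\\
\|v^\eta-v_0\|_{W^{2,2}(\Omega)}&\le\lambda^{-1}\|\phi\|_{W^{2,2}(B_1)}\to0 .
\end{align*}
In particular $\|Lv^\eta\|_2$ stays bounded. So does
$\int_\Omega u^\eta\ln u^\eta$, because some $p>1$ is admissible. On the other
hand,
\[
\int_\Omega u^\eta v^\eta\ge m\lambda\|\phi\|_{L^2(B_1)}^2\to\infty .
\]
Hence $\F(u^\eta,v^\eta)\to-\infty$, and any sequence of sufficiently small
$\eta_k\to0$ gives the required pairs.
\end{proof}

\end{document}
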